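\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Wc}{\mathcal W}
\newcommand{\hg}{\mathfrak h}
\newcommand{\eg}{\mathfrak e}
\newcommand{\Hs}{\mathsf H}
\newcommand{\Es}{\mathsf E}
\newcommand{\Ws}{\mathsf W}
\newcommand{\Ms}{\mathsf M}
\newcommand{\D}{\mathcal D}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Tc}{\mathcal T_\ep}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bm}{\mathbf m}
\newcommand{\rot}{\nabla\times}
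\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ext}{Ext}

\title[Nonrelativistic limit of plasma-vacuum interfaces]{The nonrelativistic limit of the compressible plasma-vacuum interface problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an ideal compressible plasma separated by a free interface from a vacuum that carries a Maxwell field, in three dimensions and inside a conducting vessel. The plasma obeys either relativistic or classical magnetohydrodynamics. We prove that the classical plasma-vacuum model, which has no displacement current, is the limit of both problems as the speed of light $1/\ep$ tends to infinity.

Every smooth classical solution with non-collinear magnetic fields on a time interval $[0,T]$ is approximated within $O(\ep^2)$, on the whole interval, by exact solutions with a finite speed of light. Convergence holds for all well-prepared data. If the plasma is charged, an electrostatic pressure survives in the limit. The proof rests on a tame estimate for the linearized problem that is uniform down to $\ep=0$.

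Some preparation of the data is necessary: near a stable equilibrium, a light pulse of amplitude $\delta\gg\ep$ makes the solution break down in time $O(\ep/\delta)$.
\end{abstract}

\maketitle

\section{Introduction}

In the classical description of magnetic confinement \cite{BFKK}, the plasma obeys ideal magnetohydrodynamics (MHD) and is surrounded by a vacuum whose magnetic field is curl free and adjusts instantly to the motion. This \emph{pre-Maxwell} model is obtained by setting the speed of light equal to infinity. Doing so replaces a hyperbolic system by an elliptic one and removes the electric field from the balance of forces. We ask whether its solutions approximate those of a plasma coupled to the full Maxwell equations.

Secchi and Trakhinin \cite{ST13,ST14} proved local well-posedness of the pre-Maxwell model when the two magnetic fields are nowhere collinear on the interface; see \cite{SWZ,LX} for incompressible flows. Two models with a finite speed of light have been studied: the relativistic problem of Trakhinin \cite{T12}, and the MHD-Maxwell problem of Mandrik and Trakhinin \cite{MT} and of Catania, D'Abbicco and Secchi \cite{CDS}. These papers give a priori estimates for the linearized equations when the electric field is weak. A strong field causes ill-posedness \cite{T12,MT,T20}. Recently Secchi, Trakhinin and Wang \cite{STW} obtained, for the relativistic problem, a quantitative linear stability condition in three dimensions and nonlinear existence in two.

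In \cite{CDS} the linear estimate is offered as a partial justification for dropping the displacement current. A full justification requires nonlinear solutions on a time interval independent of the speed of light, and their convergence. For fluids without an electromagnetic field, such a free boundary limit is proved in \cite{MSW}. To our knowledge none is known for a compressible plasma.

We prove it here for both models. Every stable solution of the limit problem is the leading term of a family of exact solutions on the same time interval (Theorem~\ref{t1}). Every well-prepared family of data converges (Theorem~\ref{t2}). Without preparation the statement is false, because light waves in the vacuum drive shocks into the plasma (Theorem~\ref{t3}).

The method is to write the problem, for all $\ep\ge0$, as one equation depending smoothly on $\ep$, and to invert its linearization uniformly. We use the Lagrangian of MHD \cite{New,Ach}, the vacuum variables of \cite{CDS}, Alinhac's good unknowns \cite{Al}, and a Nash--Moser scheme with an approximate inverse \cite{Z}. The conversion of the electric boundary term into an instantaneous integral goes back to \cite{T12,CDS,STW}. Preparing data by bounding time derivatives is Kreiss's principle \cite{K}. The new ingredient is an energy estimate, in terms of potentials and Lie derivatives, in which one never divides by $\ep$.

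\medskip

Let $\mathcal O$ be a bounded smooth domain of $\R^3$ or of $\R\times\mathbb T^2$, with wall $\Sigma=\p\mathcal O$. The plasma fills a smooth open set $\Omega^+(t)\Subset\mathcal O$ with boundary $\Gamma(t)$. The vacuum is $\Omega^-(t)=\mathcal O\setminus\overline{\Omega^+(t)}$. On $\Gamma(t)\cup\Sigma$, the unit normal $n$ points into the vacuum and $V$ is the normal velocity.

Let $0\le\ep\le1$. We set $\ep_+=\ep$ in the relativistic model and $\ep_+=0$ in the MHD-Maxwell model. The unknown $U=(\rho,v,H,S)$ satisfies, in $\Omega^+(t)$,
\begin{equation}\label{mhd}
\begin{gathered}
\p_t(\gamma\rho)+\dv(\gamma\rho v)=0,\quad \p_tS+v\cdot\nabla S=0,\quad \p_tH=\rot(v\times H),\quad\dv H=0,\\
\p_t\mathcal M+(v\cdot\nabla)\mathcal M+\mathcal M\dv v-(H\cdot\nabla)\mathcal B+\nabla q=0 .
\end{gathered}
\end{equation}
Here $e(\rho,S)$ is the internal energy, $p=\rho^2e_\rho$, and
\begin{gather*}
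\gamma=(1-\ep_+^2|v|^2)^{-1/2},\qquad \mathfrak i=1+\ep_+^2(e+p/\rho),\qquad q=p+\tfrac12H\cdot\mathcal B,\\
\mathcal M=\rho\,\mathfrak i\,\gamma^2v+\ep_+^2H\times(v\times H),\qquad \mathcal B=\gamma^{-2}H+\ep_+^2(v\cdot H)v .
\end{gather*}
For smooth flows this is relativistic MHD when $\ep_+>0$ (see \cite{STW}) and classical MHD when $\ep_+=0$. We always require, up to the boundary,
\begin{equation}\label{hyp}
\rho>0,\qquad p_\rho>0,\qquad \ep_+^2p_\rho<\mathfrak i,\qquad \ep|v|<1 .
\end{equation}
The vacuum field $\Wc=(\Ec,\Hc)$ satisfies
\begin{equation}\label{max}
\ep\p_t\Hc+\rot\Ec=0,\quad \ep\p_t\Ec-\rot\Hc=0,\quad\dv\Hc=\dv\Ec=0\quad\text{in }\Omega^-(t).
\end{equation}
The boundary conditions are
\begin{equation}\label{bc}
\begin{aligned}
&V=v\cdot n,\quad H\cdot n=0,\quad q=\tfrac12(|\Hc|^2-|\Ec|^2)&&\text{on }\Gamma(t),\\
&\Hc\cdot n=0,\quad n\times\Ec=\ep V\Hc&&\text{on }\Gamma(t)\cup\Sigma .
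\end{aligned}
\end{equation}
For $\ep>0$ these equations conserve the charge $\int\Ec\cdot n$ of each component of $\p\Omega^-(t)$. They also conserve the flux of $\Hc$ through each moving surface in the vacuum whose boundary lies in $\p\Omega^-(t)$. For $\ep=0$ we impose both conservation laws. We call the resulting problem $(\mathrm P_\ep)$.

In $(\mathrm P_0)$ the field $\Ec$ is electrostatic. It vanishes exactly when all the charges do, and then $(\mathrm P_0)$ is the pre-Maxwell model of \cite{BFKK}. A solution of $(\mathrm P_0)$ is called \emph{stable} if
\begin{equation}\label{stab0}
(H\cdot\tau)^2+(\Hc\cdot\tau)^2>|\Ec|^2|\tau|^2\quad\text{for all $\tau\ne0$ tangent to $\Gamma(t)$.}
\end{equation}
For $\Ec=0$ this means $H\times\Hc\neq0$. In general it is the threshold found for planar incompressible interfaces in \cite{T20,MSTT}.

The paper is organized as follows. We first pass to fixed domains. Section~\ref{s2} derives the linearized problem, Section~\ref{s3} introduces the norms, and Section~\ref{s4} states the results. The linearized problem is solved in Section~\ref{s5}. The theorems are proved in Sections~\ref{s6} and \ref{s7}, and two computations are left to the Appendix.

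\subsection{Reduction to fixed domains}\label{s11}

Let $\Omega^\pm$, $\Gamma$, $N$ be the initial domains, interface and normal. Let $\eta(t,\cdot):\Omega^+\to\Omega^+(t)$ be the flow of $v$. Put $J=\det\nabla\eta$ and $\nabla^\eta=(\nabla\eta)^{-\top}\nabla$. The first line of \eqref{mhd}, with $H\cdot n=0$, is solved by
\[
v=\eta_t,\qquad\gamma\rho J=\varrho,\qquad JH=\p_b\eta,\qquad\p_b:=b\cdot\nabla,
\]
where $\varrho,S,b$ are independent of time, $\dv b=0$ and $b\cdot N=0$. Define
\begin{equation}\label{lag}
L(v,J,\beta)=\frac{\varrho|v|^2}{1+\gamma^{-1}}-\frac\varrho\gamma\,e\Big(\frac\varrho{\gamma J},S\Big)-\frac{|\beta|^2-\ep_+^2|v\times\beta|^2}{2J}.
\end{equation}
At $\beta=\p_b\eta$ one has $L_v=J\mathcal M$, $L_J=q$ and $L_\beta=-\mathcal B$. The momentum equation therefore reads
\[
\mathbb P:=\p_tL_v+J\nabla^\eta q+\p_bL_\beta=0 .
\]
Under \eqref{hyp}, $L$ is strictly convex in $v$ and strictly concave in $(J,\beta)$; see Appendix~\ref{app}.

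Let $\Phi(t,\cdot):\Omega^-\to\Omega^-(t)$ be a diffeomorphism equal to $\eta$ on $\Gamma$ and to the identity on $\Sigma$, with $\ep|\Phi_t|<1$. The flow of a suitable extension of $v|_{\Gamma(t)}$ to $\mathcal O$ is such a map. Put $J^-=\det\nabla\Phi$ and, with all fields composed with $\Phi$,
\begin{equation}\label{vars}
\begin{aligned}
\eg&=J^-(\nabla\Phi)^{-1}\Ec,&\Es&=\nabla\Phi^\top(\Ec+\ep\Phi_t\times\Hc),\\
\hg&=J^-(\nabla\Phi)^{-1}\Hc,&\Hs&=\nabla\Phi^\top(\Hc-\ep\Phi_t\times\Ec).
\end{aligned}
\end{equation}
Write $W=(\eg,\hg)$ and $\Ws=(\Es,\Hs)$. Then $\Ws=\Ms W$ for a symmetric matrix $\Ms$, and
\begin{equation}\label{Mpos}
\Ms W\cdot W\ge(1-\ep|\Phi_t|)J^-(|\Ec|^2+|\Hc|^2).
\end{equation}
Equations \eqref{max} and the second line of \eqref{bc} become
\[
\ep\hg_t+\rot\Es=0,\quad\ep\eg_t=\rot\Hs,\quad\dv\hg=\dv\eg=0,\qquad \Es\times N=0,\quad\hg\cdot N=0 .
\]

Let $Q$ be the orthogonal projection of $L^2(\Omega^-)$ onto the gradients of $H^1$ functions that are constant on each component of $\p\Omega^-$. Put $P=I-Q$. We use the following facts of Hodge theory \cite{ABDG,Sch}.
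\begin{itemize}
\item $P$ and $Q$ are bounded on each $H^m$. The range of $Q$ consists of the curl free fields with vanishing tangential trace.
\item The range of $P$ consists of the divergence free fields with no flux through any component of $\p\Omega^-$. On it the curl has a bounded right inverse $\operatorname{curl}^{-1}:H^m\to H^{m+1}$.
\item If $w\times N=0$, then $\|Pw\|_{H^{m+1}}\le C\|\rot w\|_{H^m}$. The curls of such fields are the divergence free tangent fields with no flux through any surface whose boundary lies in $\p\Omega^-$.
\end{itemize}
Let $\hg_*,\eg_*$ be the initial values of $\hg,\eg$. We introduce a potential $w$ by
\begin{equation}\label{pot}
\hg=\hg_*+\rot w,\qquad\Es=-\Tc w,\qquad w\times N=0,\qquad\text{where }\Tc:=\ep P\p_t+Q .
\end{equation}
Every solution has such a potential. For $\ep>0$ solve $\Tc w=-\Es$ with $Pw(0)=0$. For $\ep=0$ use the conservation of fluxes.

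Conversely, $\Phi$ and $w$ determine $\Hc$ and $\Ec$ through \eqref{pot} and \eqref{vars}. Faraday's law, $\dv\hg=0$, the flux condition and the boundary conditions for $\hg,\Es$ then hold identically. The remaining vacuum equations, with the charge condition, are the $P$ and $Q$ parts of
\[
\mathbb V:=\rot\Hs-\Tc\eg+Q\eg_*=0 .
\]
Put $\mathbb B:=q-\frac12|\Hc|^2+\frac12|\Ec|^2$ on $\Gamma$. Then $(\mathrm P_\ep)$ is the equation
\[
\F(x):=(\mathbb P,\mathbb V,\mathbb B)=0,\qquad x=(\eta,w),
\]
and $\F$ depends smoothly on $\ep\in[0,1]$.

For $\ep=0$ and given $\Phi$, the map $w\mapsto\mathbb V$ is affine. Its linear part has the form $\int\mathbf g\,\rot w\cdot\rot\tilde w+\mathbf g^{-1}Qw\cdot Q\tilde w$, with $\mathbf g=\nabla\Phi^\top\nabla\Phi/J^-$. This form is coercive, so at each time $\mathbb V=0$ is a uniquely solvable elliptic problem for $w$.

\section{The linearized problem}\label{s2}

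\subsection{Basic state}

A \emph{background} on $[0,T]$ consists of $\ep$, smooth functions $\varrho,S,b,\hg_*,\eg_*$ with the constraints above, a smooth pair $x^a=(\eta^a,w^a)$ with $w^a\times N=0$, and a map $\Phi^a$ as in Section~\ref{s11}. It need not solve the equations.

For the proof of Theorem~\ref{t1} we let a background also contain smooth \emph{sources}: $f^e$ on $[0,T]\times\overline{\Omega^+}$, and $\Ec^e,\Hc^e,g^e$ on $[0,T]\times\overline{\mathcal O}$. We then subtract $f^e$ from $\mathbb P$ and $g^e\circ\eta$ from $\mathbb B$. In $\mathbb V$ we compute $\eg$ and $\Hs$ from $\Ec-\Ec^e$ and $\Hc-\Hc^e$.

A \emph{basic state} is a pair $x=(\eta,w)=x^a+d$ close to $x^a$, with $w\times N=0$. We associate with it
\[
\Phi=\Phi^a+\Ext\big((\eta-\eta^a)|_\Gamma\big).
\]
Here $\Ext$ extends a function on $\Gamma$ as a constant along normals and multiplies it by a fixed cutoff.

The state is called \emph{stable} if \eqref{hyp} holds, $\nu:=\ep\max(\sup|\eta_t|,\sup|\Phi_t|)<1$, and
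\begin{equation}\label{stab}
(1-\nu)^2\big\{(H\cdot\tau)^2+(\Hc\cdot\tau)^2\big\}>|\Ec+\ep v\times\Hc|^2|\tau|^2
\end{equation}
for all $\tau\neq0$ tangent to $\Gamma(t)$. This is an open condition, and it reduces to \eqref{stab0} at $\ep=0$. A background is stable if $x^a$ is.

\subsection{Linearized equations}

Let $(\xi,\omega)$ be a variation of $(\eta,w)$. Define $u$, $z$, $\zeta$ by
\[
\xi=Mu,\quad M=J^{-1}\nabla\eta,\qquad z=u\cdot N|_\Gamma,\qquad\delta\Phi=(\nabla\Phi)\zeta .
\]
We set $z=0$ on $\Sigma$. By Piola's identity $\delta J=\dv u$, and $z=J^-\zeta\cdot N$.

\subsubsection{Vacuum part}
Let $\Wc'=\delta(\Wc\circ\Phi)-(\delta\Phi\cdot\nabla)\Wc$ be the good unknown. Define $W'$ and $\Ws'=\Ms W'$ from it by \eqref{vars}. A change of $\Phi$ acts on the variables \eqref{vars} by a Lie derivative. For instance,
\[
\delta\Es=\Es'+\nabla(\zeta\cdot\Es)-\zeta\times(\rot\Es)+\ep\zeta_t\times\hg .
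\]
Using $\dv\hg=0$ and $\ep\hg_t+\rot\Es=0$, we find
\begin{equation}\label{lie}
\begin{aligned}
\delta\hg&=\hg'+\rot(\hg\times\zeta),\qquad\delta\Es=\Es'+\nabla(\zeta\cdot\Es)-\ep\p_t(\hg\times\zeta),\\
\delta\eg&=\eg'+\rot(\eg\times\zeta)+\zeta\dv\eg,\\
\delta\Hs&=\Hs'+\nabla(\zeta\cdot\Hs)+\ep\p_t(\eg\times\zeta)-\zeta\times(\rot\Hs-\ep\eg_t).
\end{aligned}
\end{equation}
If sources are present, $\eg$ and $\Hs$ in the last two lines are those entering $\mathbb V$. Since $\dv\eg=-\dv\mathbb V$ and $\rot\Hs-\ep\eg_t=P\mathbb V+\ep Q\mathbb V_t$, we get
\begin{equation}\label{dV}
\delta\mathbb V=\rot\Hs'-\Tc\eg'+\big[\Tc(\zeta\dv\mathbb V)-\rot\big(\zeta\times(P\mathbb V+\ep Q\mathbb V_t)\big)\big].
\end{equation}

Put $A=P\omega-\hg\times\zeta$ and $\nabla\phi=Q\omega+\nabla(\zeta\cdot\Es)$. The first line of \eqref{lie} gives $\hg'=\rot A$ and $\Es'=-\ep A_t-\nabla\phi$. On the boundary $\hg$ is tangent and $\Es$ is normal. Hence $A\times N=zk$ there, and $\phi-\mu z$ is locally constant, where
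\[
k=\hg/J^-,\qquad\mu=\Es\cdot N/J^- .
\]
Conversely, any such $A,\phi$ yield $\omega=PA_1+\ep Q\p_tA_1+\nabla(\phi-\zeta\cdot\Es)$, with $A_1=A+\hg\times\zeta$. This field is determined by
\begin{equation}\label{om}
\rot\omega=\delta\hg,\qquad Q\omega=-Q\,\delta\Es,\qquad\omega\times N=0 .
\end{equation}

\subsubsection{Plasma part}
Let
\[
\D u=(\dv u,\p_bu),\qquad \D^*(Y_0,Y')=-\nabla Y_0-\p_bY' .
\]
With the good unknown $\pi=\delta q-\xi\cdot\nabla^\eta q$ we have $\delta(\nabla^\eta q)=\nabla^\eta\pi+(\xi\cdot\nabla^\eta)\nabla^\eta q$. Also $M^\top J\nabla^\eta\pi=\nabla\pi$.

Write the Hessian of $L$, conjugated by $\operatorname{diag}(M,1,M)$, as $\left(\begin{smallmatrix}\bm&\bc\\ \bc^\top&-\ba\end{smallmatrix}\right)$. The blocks $\bm$ and $\ba$ are positive definite. Then
\[
M^\top\delta\mathbb P=\p_t(\bm u_t+\bc\D u)+\D^*Y+\ell,\qquad Y:=(-\pi,-M^\top\delta L_\beta)=\ba\D u-\bc^\top u_t+\ba_0u .
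\]
Here $\ba_0$ is a matrix, and $\ell$ is a pointwise linear function of $(u,u_t,\D u)$.

\subsubsection{Boundary condition}
On $\Gamma$, \eqref{vars} gives
\[
\Hc\cdot\Hc'-\Ec\cdot\Ec'=k\cdot\Hs'-\mu\,\eg'\cdot N=:\Pi .
\]
Splitting $\xi$ into its normal and tangential parts, we obtain, with a smooth coefficient $c$,
\begin{equation}\label{dB}
\delta\mathbb B=\pi-\Pi-cz+\big[\xi_{\tan}\cdot\nabla_{\Gamma(t)}\mathbb B\big].
\end{equation}

\subsubsection{Conclusion}
Let $\LL(x)$ be the differential $\F'(x)$ with the square brackets in \eqref{dV} and \eqref{dB} deleted. These brackets are bilinear in $\F(x)$ and the variation. In particular $\LL(x)=\F'(x)$ whenever $\F(x)=0$.

From now on the basic state enters only through the coefficients, and we drop the primes. After multiplying its first component by $M^\top$, the equation $\LL(x)(\xi,\omega)=(f^+,f^-,g)$ becomes
\begin{subequations}\label{L}
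\begin{align}
&\p_t(\bm u_t+\bc\D u)+\D^*Y+\ell=f^+&&\text{in }\Omega^+,\label{La}\\
&\hg=\rot A,\quad\Es=-\ep A_t-\nabla\phi&&\text{in }\Omega^-,\label{Lb}\\
&\rot\Hs-\Tc\eg=f^-,\quad\Ws=\Ms W&&\text{in }\Omega^-,\label{Lc}\\
&A\times N=zk,\quad\phi-\mu z\text{ locally constant}&&\text{on }\Gamma\cup\Sigma,\label{Ld}\\
&\pi=\Pi+cz+g&&\text{on }\Gamma .\label{Le}
\end{align}
\end{subequations}

\section{Function spaces}\label{s3}

Let $X_0=\p_t$. Let $X_1,\dots,X_{n_0}$ be smooth vector fields on $\overline{\mathcal O}$, tangent to $\Gamma\cup\Sigma$, that generate all such fields. For a word $\alpha$, let $X^\alpha$ be the corresponding product. Extend $N$ smoothly, as the gradient of the signed distance near $\Gamma\cup\Sigma$, and put $\p_N=N\cdot\nabla$. On $[0,T]\times\Omega^+$ we use the anisotropic norms
\[
|f|_m=\sum_{|\alpha|+2j\le m}\sup|X^\alpha\p_N^jf| .
\]
We call $|\alpha|+2j$ the \emph{weight} of the derivative. On $[0,T]\times\Omega^-$ and $[0,T]\times\Gamma$, $|f|_m$ denotes the $C^m$ norm. Traces and $\Ext$ are bounded in these norms. Derivatives and the operators $P,Q,\operatorname{curl}^{-1}$ lose a fixed number of units. We write $\|\cdot\|$ for spatial $L^2$ norms and $\|\cdot\|_s$ for the norm of $H^s(\Gamma)$.

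A smooth function is \emph{flat} if it vanishes to infinite order at $t=0$; we extend it by zero to $t<0$. Let $\mathcal X$ be the space of flat pairs $(\xi,\omega)$ with $\omega\times N=0$. Let $\mathcal Y$ be the space of flat triples $(f^+,f^-,g)$. All constants below are independent of $T\le T_0$.

\begin{lemma}\label{smooth}
On $\mathcal X$ and $\mathcal Y$ there are linear operators $S_\theta$, $\theta\ge1$, such that for even $j\le m$
\[
|S_\theta f|_m\le C\theta^{m-j}|f|_j,\qquad|f-S_\theta f|_j\le C\theta^{j-m}|f|_m .
\]
Consequently the norms of even index satisfy the usual interpolation inequalities.
\end{lemma}

Operators of this kind are used in \cite{Al}. A construction is given in Appendix~\ref{app}.

\begin{lemma}\label{ext}
There is a linear map $\Rc$, independent of time, from vector fields on $\Omega^+$ to functions on $\Omega^-$ that vanish near $\Sigma$. It satisfies $\Rc u=z:=u\cdot N$ on $\Gamma$, and
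\[
\|\Rc u\|\le C\|u\|,\qquad\|\Rc u\|_{H^1}\le C\big(\|u\|+\|\dv u\|+\|z\|_{1/2}\big).
\]
In particular $\|z\|_0^2\le C\|u\|\,\|\Rc u\|_{H^1}$.
\end{lemma}

\begin{proof}
Let $\nabla\psi$ be the $L^2$ projection of $u$ onto gradients. Then $\Delta\psi=\dv u$ and $\p_N\psi=z$. Extend $N\cdot\nabla\psi$ across $\Gamma$ by reflection and cut it off. The bounds follow from the $H^2$ estimate for the Neumann problem and the trace inequality.
\end{proof}

\section{The main results}\label{s4}

Solutions are $C^\infty$ up to the boundary and satisfy \eqref{hyp}. Initial data are \emph{compatible} if they satisfy \eqref{hyp} and are the initial values of a smooth configuration that solves the problem to infinite order at $t=0$.

We compare a solution with a reference solution $(\Gamma^0,U^0,\Wc^0)$ through an \emph{identification} $\Psi(t,\cdot)$. This is a homeomorphism of $\overline{\mathcal O}$, equal to the identity on $\Sigma$, that maps the reference plasma and vacuum regions diffeomorphically onto the new ones. Norms are taken on each side of $\Gamma^0(t)$. Both models, $\ep_+=\ep$ and $\ep_+=0$, are allowed in the three theorems.

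\begin{theorem}\label{t1}
Let $(\Gamma^0,U^0,\Wc^0)$ be a solution of $(\mathrm P_0)$ that is stable on $[0,T]$. For all small $\ep>0$ there are a solution $(\Gamma^\ep,U^\ep,\Wc^\ep)$ of $(\mathrm P_\ep)$ on $[0,T]$ and an identification $\Psi^\ep$ with the following property. There are smooth coefficients $\mathcal U_j$ such that, for all $l$ and $m$,
\[
\Big\|(\Psi^\ep,U^\ep\circ\Psi^\ep,\Wc^\ep\circ\Psi^\ep)-(\mathrm{id},U^0,\Wc^0)-\sum_{j=1}^l\ep^j\mathcal U_j\Big\|_{C^m}\le C_{l,m}\,\ep^{l+1}.
\]
If $\Ec^0=0$, that is, if the reference solution solves the pre-Maxwell model, then
\[
\|(\Psi^\ep-\mathrm{id},\,U^\ep\circ\Psi^\ep-U^0,\,\Hc^\ep\circ\Psi^\ep-\Hc^0)\|_{C^m}\le C_m\ep^2,\qquad\|\Ec^\ep\|_{C^m}\le C_m\ep .
\]
\end{theorem}

\begin{theorem}\label{t2}
For each $l$ there is an integer $m$ with the following property. Let $(\Gamma^0,U^0,\Wc^0)$ be as in Theorem~\ref{t1} and let $K_0>0$. Then there are $\delta,C>0$ such that the following holds. Let $\ep>0$, and let $(\Gamma_0,U_0,\Wc_0)$ be compatible data for $(\mathrm P_\ep)$ with an identification $\Psi_0$. Assume
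\begin{gather}
\|(\nabla\times)^j\Wc_0\|_{C^m}\le K_0\ep^j\qquad(0\le j\le m),\label{prep}\\
\Delta:=\ep+\big\|\big(\Psi_0-\mathrm{id},\,U_0\circ\Psi_0-U^0(0),\,\Wc_0\circ\Psi_0-\Wc^0(0)\big)\big\|_{C^m}\le\delta .\notag
\end{gather}
Then $(\mathrm P_\ep)$ has a unique solution on $[0,T]$ with these data. For some identification $\Psi$ it satisfies
\[
\|(\Psi-\mathrm{id},\,U\circ\Psi-U^0,\,\Wc\circ\Psi-\Wc^0)\|_{C^l}\le C\Delta .
\]
\end{theorem}

Condition \eqref{prep} says that the first $m$ time derivatives of the vacuum field are bounded at $t=0$. The solutions of Theorem~\ref{t1} satisfy it. The next result shows that it cannot be omitted.

Take $\mathcal O=(-1,2)\times\mathbb T^2$, $\Omega^+=(0,1)\times\mathbb T^2$ and the pressure law $p=\rho^a\exp S$ with $a>1$. The state
\begin{equation}\label{eq}
\rho=1,\quad S=0,\quad v=0,\quad H=\mathbf e_2,\qquad\Hc=\sqrt3\,\mathbf e_3,\quad\Ec=0
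\end{equation}
is a stable equilibrium for all small $\ep\geq0$. Fix a nonzero $\chi\in C_c^\infty(-1,0)$.

\begin{theorem}\label{t3}
There are $C,\delta_*>0$ such that the following holds for $0<C\ep\le\delta\le\delta_*$. Add $\delta\chi(x_1)\mathbf e_2$ to $\Ec$ and $\delta\chi(x_1)\mathbf e_3$ to $\Hc$ in \eqref{eq}. The resulting data are compatible, and $(\mathrm P_\ep)$ has no smooth solution with these data on $[0,C\ep/\delta]$.
\end{theorem}

\begin{remark}
For $\delta=\ep^\sigma$ with $0<\sigma<1$, the data converge in $C^\infty$ to a global stable solution while the lifespan tends to zero. For $\delta$ a large multiple of $\ep$, breakdown occurs before any prescribed time. On the other hand, Theorem~\ref{t2} admits pulses of amplitude $\ep^m$. We do not determine the best exponent.
\end{remark}

\begin{remark}
Stable solutions of $(\mathrm P_0)$ exist locally in time for all compatible data satisfying \eqref{stab0}; see Remark~\ref{loc}. Theorems~\ref{t1} and \ref{t2} require no smallness of $T$ or of the reference solution, and no sign of the normal velocity.
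\end{remark}

\section{Uniform solvability of the linearized problem}\label{s5}

The \emph{coefficients} of \eqref{L} include $\eta$, $\Phi$, and functions $b_j$ such that $\p_b=\sum_{j\ge1}b_jX_j$.

\begin{proposition}\label{lin}
Let the basic state be stable and $0\le\ep\le1$. For $f\in\mathcal Y$, problem \eqref{L} has a flat smooth solution, and $u,W$ are unique.

Moreover, there is an absolute integer $j_0$ with the following property. Suppose that, for some $\Lambda\ge1$ and all $0\le j\le m$,
\begin{equation}\label{Lam}
|\mathrm{coefficients}|_{j+j_0}\le K\Lambda^j,\qquad|f|_{j+j_0}\le F\Lambda^j .
\end{equation}
Then at every time
\[
\sum_{|\alpha|+2j\le m}\|X^\alpha\p_N^ju\|+\sum_{|\alpha|\le m}\|\p_{t,y}^\alpha(W,\Ws)\|\le CF\Lambda^m .
\]
The constant depends on $m,K,T_0$ and on the margins in the stability conditions. It does not depend on $\ep$ or $\Lambda$.
\end{proposition}

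\subsection{Coercivity}

Define
\[
\mathcal Q(u,W)=\int_{\Omega^+}\ba\D u\cdot\D u+\int_{\Omega^-}\Ms W\cdot W-2\int_\Gamma\mu z\,\eg\cdot N .
\]

\begin{lemma}\label{coer}
For all smooth $u$ and all smooth divergence free $\eg,\hg$,
\[
\|\D u\|^2+\|W\|^2+\|z\|_{1/2}^2\le C\big(\mathcal Q(u,W)+\|u\|^2+\|z\|_0^2+\|\hg\cdot N-\dv_\Gamma(zk)\|_{-1/2}^2\big).
\]
\end{lemma}

\begin{proof}
We work in the physical domains. Sobolev norms on $\Gamma(t)$ are defined by $\langle\nabla\rangle=(1-\Delta_{\Gamma(t)})^{1/2}$. Let $\Ec',\Hc'$ correspond to $\eg,\hg$, and put $H'=\rot(\xi\times H)$ and $\xi_n=\xi\cdot n$. These three fields are divergence free.

We have $H'\cdot n=\dv_{\Gamma(t)}(\xi_nH)$. Similarly $\Hc'\cdot n=\dv_{\Gamma(t)}(\xi_n\Hc)$, up to an error bounded by the last term of the statement. Put $E_n=(\Ec+\ep v\times\Hc)\cdot n$. By \eqref{Mpos} and \eqref{hess}, for each $0<\lambda<1-\nu$ there is $c_\lambda>0$ with
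\begin{align*}
\mathcal Q\ge{}&c_\lambda(\|\D u\|^2+\|W\|^2)-C\|u\|^2\\
&+\lambda(\|H'\|^2+\|\Hc'\|^2+\|\Ec'\|^2)-2\int_{\Gamma(t)}E_n\xi_n\,\Ec'\cdot n .
\end{align*}

The Dirichlet-to-Neumann map of either side, with zero data on $\Sigma$, differs from $\langle\nabla\rangle$ by an operator of order zero \cite[Ch.~7]{Tay}. Let $G$ be divergence free on one side and let $\psi$ be a function on $\Gamma(t)$. Pairing $G$ with the gradient of the harmonic extension of $\psi$ gives
\[
\|G\|^2-2\Big|\int_{\Gamma(t)}\psi\,G\cdot n\Big|\ge-\|\psi\|_{1/2}^2-C\|\psi\|_0^2 .
\]
For $G=H'$ and $G=\Hc'$ take $\psi=\langle\nabla\rangle^{-1}(G\cdot n)$. For $G=\Ec'$ take $\psi=E_n\xi_n/\lambda$. Up to the error terms of the statement and an arbitrarily small multiple of $\|\xi_n\|_{1/2}^2$, the second line above is then at least
\[
\lambda\|H\cdot\nabla\xi_n\|_{-1/2}^2+\lambda\|\Hc\cdot\nabla\xi_n\|_{-1/2}^2-\lambda^{-1}\|E_n\xi_n\|_{1/2}^2 .
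\]
This is the form of a first order operator with principal symbol
\[
\big\{\lambda(H\cdot\tau)^2+\lambda(\Hc\cdot\tau)^2-\lambda^{-1}E_n^2|\tau|^2\big\}/|\tau| .
\]
By \eqref{stab} the symbol is positive for $\lambda$ close to $1-\nu$. G\aa rding's inequality completes the proof. Only a fixed number of derivatives of the coefficients has been used.
\end{proof}

\subsection{The conormal estimate}\label{s52}

Replace $\eg$ by $\eg+Qf^-$ and $\Hs$ by $\Hs-\operatorname{curl}^{-1}Pf^-$. This changes $g$ and turns \eqref{Lc} into
\begin{equation}\label{Lc2}
\rot\Hs=\ep\eg_t,\qquad Q\eg=0,\qquad\Ws=\Ms W+R .
\end{equation}
The new $R$ and $g$ satisfy \eqref{Lam} with a slightly smaller $j_0$.

To prepare the existence proof we add an elastic term of size $\kappa\in[0,1]$. Put
\[
Bu=\big(u,\ \D u,\ z,\ \sqrt\kappa\,(u,\nabla u),\ \sqrt\kappa\,(u,\nabla_\Gamma u)|_\Gamma\big),\qquad\mathbf K=\operatorname{diag}(0,\ba,c,I,I).
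\]
Let $\langle\cdot,\cdot\rangle$ be the product of the corresponding $L^2$ spaces on $\Omega^+$ and $\Gamma$, and set
\[
\mathfrak B(u,\tilde u)=\int_{\Omega^+}\big\{\p_t(\bm u_t+\bc\D u)\cdot\tilde u-\bc^\top u_t\cdot\D\tilde u\big\}+\langle\mathbf KBu,B\tilde u\rangle .
\]
For $\kappa=0$, equations \eqref{La} and \eqref{Le} say that, for all smooth $\tilde u(y)$ with $\tilde z=\tilde u\cdot N$,
\begin{equation}\label{weak}
\mathfrak B(u,\tilde u)+\int_\Gamma\Pi\tilde z=\int_{\Omega^+}\big\{(f^+-\ell)\cdot\tilde u-\ba_0u\cdot\D\tilde u\big\}-\int_\Gamma g\tilde z .
\end{equation}
We estimate flat smooth solutions of \eqref{weak}, \eqref{Lb}, \eqref{Ld}, \eqref{Lc2}. The estimate is uniform in $\kappa\in[0,1]$ and in the parameter $\ep\in[0,2]$ that appears in \eqref{Lb} and \eqref{Lc2}.

\subsubsection*{Differentiated equations}
For a spatial field $X=X_j$ we use Lie derivatives:
\begin{align*}
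\mathcal L_Xu&=\rot(u\times X)+X\dv u&&\text{for }u,\eg,\hg,\\
\mathcal L_XA&=\nabla(X\cdot A)-X\times(\rot A)&&\text{for }A,\Es,\Hs,
\end{align*}
and $\mathcal L_X\phi=X\phi$. We set $\mathcal L_{X_0}=\p_t$. Each of these operators is $X$ plus a term of order zero. They commute with $\nabla$ and $\rot$. Moreover
\[
\dv\mathcal L_Xu=\dv(X\dv u),\qquad(\mathcal L_Xu)\cdot N=\dv_\Gamma(X\,u\cdot N),
\]
and the tangential trace of $\mathcal L_XA$ depends only on that of $A$.

Write $u^\alpha=\mathcal L^\alpha u$, $z^\alpha=u^\alpha\cdot N$, and so on. The differentiated fields satisfy \eqref{Lb} and the first two equations of \eqref{Lc2} \emph{exactly}. This is why no factor $1/\ep$ appears. The commutators occur only in
\begin{equation}\label{comm}
\Ws^\alpha=\Ms W^\alpha+R_\alpha,\qquad A^\alpha\times N=z^\alpha k+r_\alpha,\qquad\phi^\alpha=\mu z^\alpha+r'_\alpha+\text{const}.
\end{equation}
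Here $R_\alpha$ is a combination of derivatives of $R$ and of the $W^\beta$ with $|\beta|<|\alpha|$. The terms $r_\alpha,r'_\alpha$ are combinations of the $z^\beta$ with $|\beta|<|\alpha|$, and they vanish on $\Sigma$. The last constant depends on $t$ and on the boundary component.

Likewise $X^\alpha\Pi=\Pi^\alpha+\Pi_\alpha$, where $\Pi^\alpha=k\cdot\Hs^\alpha-\mu\,\eg^\alpha\cdot N$. The remainder $\Pi_\alpha$ is a combination of $\eg^\beta\cdot N$ and of the tangential components of $\Hs^\beta$, with $|\beta|<|\alpha|$.

We claim that
\begin{equation}\label{weaka}
\mathfrak B(u^\alpha,\tilde u)+\int_\Gamma(\Pi^\alpha+\Pi_\alpha)\tilde z=\int_{\Omega^+}F_\alpha\cdot\tilde u+\langle G_\alpha,B\tilde u\rangle ,
\end{equation}
where:
\begin{itemize}
\item $F_\alpha$ combines derivatives of $f^+$ and the terms $u_t^\beta$, $Bu^\beta$ with $|\beta|\le|\alpha|$;
\item $G_\alpha$ combines derivatives of $g$, the terms $u^\beta$ with $|\beta|\le|\alpha|$, and the terms $u_t^\beta$, $Bu^\beta$ with $|\beta|<|\alpha|$.
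\end{itemize}
For the empty word this is \eqref{weak}. To add $X_0$ to the word, differentiate in time. To add a spatial $X$, use the test function $-\mathcal L_X\tilde u$ and the identity
\[
B\mathcal L_Xu=XBu+C_0Bu+\sum_{j\ge1}C_jX_ju .
\]
The $C_j$ are matrices, and the last sum, which comes from $[\p_b,X]$, occurs only in the component $\p_bu$. Now integrate $X$ and the $X_j$ by parts. There are no boundary terms, since the fields are tangent. The derivatives $X_j$ moved off $\tilde u$ contribute to the new $F$. The terms $X_ju^\alpha$ paired with $B\tilde u$ contribute to the new $G$. This proves \eqref{weaka}.

In all these formulas, a term of index $\beta$ carries at most $|\alpha|-|\beta|+2$ derivatives of the coefficients.

\subsubsection*{The energy identity}
Put $\varpi=F\Lambda^m$, $y_m=\sum_{|\alpha|\le m}\|u^\alpha\|$ and
\[
e_m=\sum_{|\alpha|\le m}\big(\|u_t^\alpha\|+\|Bu^\alpha\|+\|z^\alpha\|_{1/2}+\|W^\alpha\|+\|\Ws^\alpha\|\big).
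\]
We prove $e_m\le C\varpi$ by induction on $m$. By \eqref{Lam} and the induction hypothesis, for $|\alpha|\le m$,
\begin{gather*}
\|R_\alpha\|+\|r_\alpha\|_{1/2}+\|r'_\alpha\|_{1/2}\le C\varpi,\qquad\|G_\alpha\|\le C(y_m+\varpi),\\
\|F_\alpha\|+\|\p_tG_\alpha\|+\|\p_tR_\alpha\|\le C(e_m+\varpi).
\end{gather*}
For functions of time, write $h_1\simeq h_2$ if
\[
\Big|\int_0^t(h_1-h_2)\Big|\le C\int_0^te_m^2+C\big(e_m(t)+\varpi\big)\big(y_m(t)+\varpi\big).
\]

Take $\tilde u=u_t^\alpha$ in \eqref{weaka}. The terms containing $\bc\D u_t^\alpha$ cancel. We integrate the term with $G_\alpha$ by parts in time, and obtain
\[
\frac12\frac d{dt}\Big\{\int\bm u_t^\alpha\cdot u_t^\alpha+\langle\mathbf KBu^\alpha,Bu^\alpha\rangle\Big\}\simeq-\int_\Gamma(\Pi^\alpha+\Pi_\alpha)z_t^\alpha .
\]
In the vacuum, Green's formula and \eqref{Lb}, \eqref{Lc2}, \eqref{comm} give
\begin{align*}
\frac12\frac d{dt}\int\Ms W^\alpha\cdot W^\alpha&\simeq\int\Ws^\alpha\cdot W_t^\alpha\\
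&=\int_\Gamma\p_t(z^\alpha k+r_\alpha)\cdot\Hs^\alpha+(\mu z^\alpha+r'_\alpha)\,\eg_t^\alpha\cdot N .
\end{align*}
Here the two volume terms $\pm\ep\int A_t^\alpha\cdot\eg_t^\alpha$ cancel. The constants in $\phi^\alpha$ drop out because $Q\eg^\alpha=0$.

Add the two relations and put
\[
E_\alpha=\int\bm u_t^\alpha\cdot u_t^\alpha+\langle\mathbf KBu^\alpha,Bu^\alpha\rangle+\int\Ms W^\alpha\cdot W^\alpha-2\int_\Gamma\mu z^\alpha\eg^\alpha\cdot N .
\]
We find
\begin{equation}\label{en}
\begin{aligned}
\tfrac12\dot E_\alpha\simeq{}&\frac d{dt}\int_\Gamma\big(r'_\alpha\,\eg^\alpha\cdot N-\Pi_\alpha z^\alpha\big)\\
&+\int_\Gamma\big\{z^\alpha\p_t\Pi_\alpha+(z^\alpha k_t+\p_tr_\alpha)\cdot\Hs^\alpha-(\mu_tz^\alpha+\p_tr'_\alpha)\,\eg^\alpha\cdot N\big\}.
\end{aligned}
\end{equation}

\subsubsection*{The boundary terms}
Every integral on the right of \eqref{en} is a sum of terms of two kinds. Let $a$ be a tangent coefficient and $a'$ a scalar one, both extended to $\Omega^-$, and put $\tilde A=(\Rc u^\beta)N\times a$. Then
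\begin{equation}\label{tr}
\begin{aligned}
\int_\Gamma z^\beta a\cdot\Hs^{\beta'}&=\int_{\Omega^-}\Hs^{\beta'}\cdot\rot\tilde A-\ep\,\eg_t^{\beta'}\cdot\tilde A,\\
\int_\Gamma a'z^\beta\eg^{\beta'}\cdot N&=-\int_{\Omega^-}\eg^{\beta'}\cdot\nabla(a'\Rc u^\beta).
\end{aligned}
\end{equation}

In the first line of \eqref{en}, the terms of the first kind have $|\beta'|<m$. Hence $\eg_t^{\beta'}$ is controlled by $e_{|\beta'|+1}$. By Lemma~\ref{ext}, the integral under $d/dt$ is $O((e_m+\varpi)(y_m+\varpi))$.

In the second line we have $|\beta|,|\beta'|\le m$, and we write
\[
\eg_t^{\beta'}\cdot\tilde A=\p_t(\eg^{\beta'}\cdot\tilde A)-\eg^{\beta'}\cdot\tilde A_t .
\]
By Lemma~\ref{ext}, $\|\tilde A\|\le C(y_m+\varpi)$ and $\|\tilde A_t\|+\|\tilde A\|_{H^1}\le C(e_m+\varpi)$ when $\beta'=\alpha$. In the other terms $\beta=\alpha$, and the powers of $\Lambda$ in the coefficient are compensated by the lower index $\beta'$. Hence $\dot E_\alpha\simeq0$.

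Finally, $\hg^\alpha\cdot N=\dv_\Gamma(z^\alpha k+r_\alpha)$ on $\Gamma$, and $\|z^\alpha\|_0^2\le Cy_me_m$. Lemma~\ref{coer} therefore gives
\[
e_m^2\le C\sum_{|\alpha|\le m}E_\alpha+C(y_me_m+\varpi^2).
\]
Since $y_m(t)^2\le C\int_0^te_m^2$, we obtain $e_m(t)^2\le C\int_0^te_m^2+C\varpi^2$. By Gronwall's lemma,
\begin{equation}\label{con}
e_m\le CF\Lambda^m .
\end{equation}

\subsection{Normal derivatives}\label{s53}

In the vacuum we have $\rot\Es=-\ep\hg_t$, $\rot\Hs=\ep\eg_t$ and $\dv\eg=\dv\hg=0$. Near the boundary, these equations express the normal derivatives of $N\times\Es$, $N\times\Hs$, $N\cdot\eg$, $N\cdot\hg$ through conormal derivatives. These six components determine $W$: if they vanish and $\Ws=\Ms W$, then $\Ms W\cdot W=0$. So $\p_NW$ is a combination of $W$, the $X_jW$, $R$ and its first derivatives. Induction on the number of normal derivatives turns \eqref{con} into the vacuum estimate of Proposition~\ref{lin}. This holds for every $\kappa$.

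In the plasma let $\kappa=0$ and $\mathsf U=(u,u_t,Y)$. Up to terms linear in $u$, the pair $(\bm u_t+\bc\D u,\D u)$ is obtained from $(u_t,Y)$ by a symmetric matrix. Its quadratic form is
\[
\bm u_t\cdot u_t+\ba^{-1}(Y+\bc^\top u_t)\cdot(Y+\bc^\top u_t),
\]
which is positive definite. Hence \eqref{La}, together with $\p_t\D u=\D u_t$ and $\p_tu=u_t$, is a symmetric hyperbolic system for $\mathsf U$. Its boundary form is a multiple of $\pi\,u_t\cdot N$.

Localize near $\Gamma$, take the distance to $\Gamma$ as the coordinate $y_1$, and use an orthonormal frame containing $N$. The system becomes
\begin{equation}\label{sys}
\sum_{i=0}^3\mathcal A_iZ_i\mathsf U+\mathbf E\,\p_1\mathsf U=\mathsf F,\qquad(Z_0,\dots,Z_3)=(\p_t,y_1\p_1,\p_2,\p_3).
\end{equation}
The matrices are symmetric, $\mathcal A_0>0$, and $\mathbf E$ is constant of rank two. The right side contains $f^+$ and terms of order zero.

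Let $n_m$ be the sum of the $L^2$ norms of the derivatives of $\mathsf U$ of weight at most $m$. We show by induction that $n_m\le C\varpi$. Conormal derivatives are covered by \eqref{con}. So apply $D=Z^\alpha\p_1^j$ to \eqref{sys}, with $j\ge1$ and $|\alpha|+2j\le m$.

The commutators with $\mathcal A_iZ_i$ have weight at most $m$. The commutator with $\mathbf E\p_1$ consists of terms $Z^\beta\p_1^j\mathbf E\p_1\mathsf U$ with $|\beta|<|\alpha|$. By \eqref{sys} these also have weight at most $m$. All of them are $O(n_m+\varpi)$ in $L^2$.

The boundary term in the energy identity is bounded by $C\|\sigma\|_{L^2(\Gamma)}^2$, where
\[
\sigma=\mathbf ED\mathsf U=Z^\alpha\p_1^{j-1}\Big(\mathsf F-\sum_i\mathcal A_iZ_i\mathsf U\Big).
\]
This expression has weight at most $m-1$. So $\|\sigma\|\le C\varpi$ and $\|Z_i\sigma\|\le C(n_m+\varpi)$. Moreover,
\[
\p_1\sigma=-\sum_iZ_i(\mathcal A_iD\mathsf U)+O_{L^2}(n_m+\varpi).
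\]
Write $\|\sigma\|^2_{L^2(\Gamma)}=-2\int\sigma\cdot\p_1\sigma$ and integrate the $Z_i$ by parts. This gives
\[
n_m(t)^2\le C\int_0^tn_m^2+C\varpi\,n_m(t)+C\varpi^2 .
\]
Hence $n_m\le C\varpi$. The estimate of Proposition~\ref{lin} is proved, and uniqueness follows from it.

\subsection{Existence}

Fix $\kappa>0$, and replace $\ep$ by $\ep_\kappa=\ep+\kappa$ in \eqref{Lb} and \eqref{Lc2}. We look for $X=(u,A_1)$ in the space
\[
\mathsf V=\{u\in H^1(\Omega^+):u|_\Gamma\in H^1(\Gamma)\}\times H_0(\operatorname{curl};\Omega^-),
\]
which is dense in $\mathsf L=L^2\times L^2$. Extend $k$ and $\mu$ to $\Omega^-$ and set
\[
A=A_1+(\Rc u)N\times k,\qquad\phi=\mu\cdot(\text{harmonic extension of }z).
\]
Then \eqref{Ld} holds. Define $\hg$ and $\Es$ by \eqref{Lb}. Solving the relation $\Ws=\Ms W+R$ for $\eg$ and $\Hs$ gives $(\eg,-\Hs)=\mathsf N(\Es,\hg)+\tilde R$. The matrix $\mathsf N$ is symmetric. Its first diagonal block is positive and its second is negative.

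Let $\tilde A,\tilde\phi$ be built in the same way from a test function $\tilde X\in\mathsf V$. In \eqref{weak} replace $\int_\Gamma\Pi\tilde z$ by
\begin{equation}\label{repl}
\int_{\Omega^-}\Hs\cdot\rot\tilde A-\ep_\kappa\eg_t\cdot\tilde A+\eg\cdot\nabla\tilde\phi .
\end{equation}
Apart from the sources and the terms $\ell$ and $\ba_0$, the resulting identity is the Euler--Lagrange equation of
\[
\int_{\Omega^+}\big\{\tfrac12\bm u_t\cdot u_t+\bc\D u\cdot u_t\big\}-\tfrac12\langle\mathbf KBu,Bu\rangle+\tfrac12\int_{\Omega^-}\mathsf N(\Es,\hg)\cdot(\Es,\hg).
\]
This Lagrangian has the form $\frac12\mathfrak m(X_t,X_t)+\mathfrak c(X,X_t)-\frac12\mathfrak k(X,X)$, with forms that are smooth in $t$. By Lemma~\ref{ext}, $\mathfrak m$ is bounded and coercive on $\mathsf L$, and $\mathfrak c$ is bounded on $\mathsf V\times\mathsf L$. The negative terms of $\mathfrak k$ are $O(\|u\|^2+\|z\|_{1/2}^2)$. Since $\kappa>0$, the form $\mathfrak k+C_\kappa\mathfrak m$ is coercive on $\mathsf V$.

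The Galerkin method \cite[Ch.~3]{LM} now applies. On testing with $X_t$, the terms in $\mathfrak c$ cancel up to $\mathfrak c_t(X,X_t)$, and the sources and the term $\ba_0$ are integrated by parts in time. The same estimate holds for all time derivatives. We obtain a flat solution in $C^\infty([0,T];\mathsf V)$.

Taking $\tilde u=0$ gives $\rot\Hs=\ep_\kappa\eg_t$. Taking also $\tilde A_1$ in the range of $Q$ gives $Q\eg=0$. Then \eqref{repl} equals $\int_\Gamma\Pi\tilde z$, and \eqref{weak} holds.

This solution is smooth. Suppose that $u\in H^{j+1}$ and $W\in H^j$, together with all their time derivatives; this is true for $j=0$.
\begin{itemize}
\item We have $\Pi\in H^{j-1/2}(\Gamma)$. For $j=0$ this follows from $\rot\Hs\in L^2$ and $\dv\eg=0$.
\item In $\Omega^+$, $u$ solves a strongly elliptic system with principal part $-\kappa\Delta+\D^*\ba\D$ and right side in $H^j$. So its conormal derivative is in $H^{j-1/2}(\Gamma)$.
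\item The boundary part of \eqref{weak} now gives $\kappa\Delta_\Gamma u\in H^{j-1/2}(\Gamma)$. Hence $u|_\Gamma\in H^{j+3/2}$ and $u\in H^{j+2}$.
\item Thus $\Es\times N$ and $\hg\cdot N$ are in $H^{j+1/2}$, while $\rot\Es$ and $\rot\Hs$ are in $H^j$. Up to fields in $H^{j+1}$, $\Es$ and $\Hs$ are gradients. By $\dv\eg=\dv\hg=0$, their potentials solve a strongly elliptic system, with a Dirichlet condition for the first and a conormal condition for the second. Hence $W\in H^{j+1}$.
\end{itemize}

Now let $\kappa\to0$. Estimate \eqref{con} and the vacuum estimate of Section~\ref{s53} are uniform in $\kappa$. The change of gauge $A_1\to PA_1$, $\nabla\phi\to\nabla\phi+\ep_\kappa Q\p_tA_1$ does not affect the fields and makes the potentials bounded as well. A weak limit solves the problem with $\kappa=0$. Its vacuum field is smooth, and all conormal derivatives of $\mathsf U$ are in $L^2$. By \eqref{sys} the same holds for $\p_N\pi$ and $\p_N(u_t\cdot N)$. So the trace of $\pi$ is smooth and flat.

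We use the following theorem of Secchi \cite{S96}. Consider a linear symmetric hyperbolic system with smooth coefficients, whose boundary matrix has constant rank on the boundary, with a maximal nonnegative boundary condition. Then for a smooth flat source it has a smooth flat solution.

The condition $\pi=0$ is maximal nonnegative for our system. After lifting the trace of $\pi$, we obtain a smooth solution with the same trace. It equals $\mathsf U$ by the $L^2$ energy identity, which the regularity of $\mathsf U$ justifies. So $u$ is smooth, and then so are the potentials. This proves Proposition~\ref{lin}.\qed

\subsection{The tame estimate}

\begin{corollary}\label{tame}
There is an absolute even integer $r$ with the following property. For a stable background there is $\delta_0>0$ such that, for $d\in\mathcal X$ with $|d|_r\le\delta_0$ and $x=x^a+d$, the map $\LL(x):\mathcal X\to\mathcal Y$ is bijective. For even $m$,
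\begin{align}
|\F(x)|_m&\le C_m(1+|d|_{m+r}),\label{tameF}\\
|\LL(x)^{-1}f|_m&\le C_m\big(|f|_{m+r}+(1+|d|_{m+r})|f|_r\big).\label{tameL}
\end{align}
The constants depend on the stability margins and on finitely many derivatives of the background, their number depending only on $m$. They are independent of $\ep$.
\end{corollary}

\begin{proof}
Let $r'$ be even and large compared with $j_0$. For even $m'>0$ define $\Lambda$ by
\[
\Lambda^{m'}=1+|d|_{m'+r'}+|f|_{m'+r'}/|f|_{r'} .
\]
Interpolation gives $|d|_{j+r'}\le C\Lambda^j$ and $|f|_{j+r'}\le C|f|_{r'}\Lambda^j$ for even $j\le m'$. By the chain rule, \eqref{Lam} holds up to order $m'$ with $F=C|f|_{r'}$. The same argument without $f$ proves \eqref{tameF}.

Proposition~\ref{lin} and the Sobolev embedding bound $u,W,\Ws$ in the norms $|\cdot|_m$, with a fixed loss. Then $\xi=Mu$, and $\omega$ is recovered from \eqref{lie} and \eqref{om} with another fixed loss. Taking $m'-m$ and $r-r'$ equal to the total loss gives \eqref{tameL}.
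\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s6}

\subsection{From approximate to exact solutions}

In this subsection all indices are even. We enlarge $r$ so that it exceeds the fixed losses in $\F'$, $\F''$ and the brackets of \eqref{dV} and \eqref{dB}.

Let $x$ be a stable solution of $\F(x)=0$. Then $\F'(x)=\LL(x)$. For small $d'\in\mathcal X$, Taylor's formula, \eqref{tameL} and interpolation give
\[
|d'|_m\le C\big(|\F(x+d')|_{m+r}+|d'|_{m+2r}^2\big)\le C\big(|\F(x+d')|_{m+r}+|d'|_0|d'|_{2m+4r}\big).
\]
Use this first with $m=0$ and then with any $m$. If $|d'|_{4r}$ is small, we get
\begin{equation}\label{post}
|d'|_m\le C|\F(x+d')|_{m+r},
\end{equation}
where $C$ depends on finitely many norms of $x$ and $d'$.

\begin{lemma}\label{uniq}
Let $\ep>0$. A stable solution of $(\mathrm P_\ep)$ is the only solution with its initial data.
\end{lemma}

\begin{proof}
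Take the stable solution $x$ as background. The equations determine the Taylor series of a solution at $t=0$. So on a short interval any other solution is $x+d'$ with $d'\in\mathcal X$. The norm $|d'|_{4r}$ tends to zero with the length of the interval, and \eqref{post} gives $d'=0$. The argument can be restarted at any time up to which the two solutions agree.
\end{proof}

\begin{proposition}\label{nm}
Fix a stable background on $[0,T_0]$. There are $m_0$ and $\delta>0$ with the following property. Consider a background on $[0,T]$, $T\le T_0$, within $\delta$ of the fixed one in $C^{m_0}$, the value of $\ep$ included. Suppose that $\F(x^a)$ is flat and $|\F(x^a)|_0\le\delta$. Then there is $d\in\mathcal X$ such that $x^a+d$ is stable, $\F(x^a+d)=0$, and
\[
|d|_m\le C_m|\F(x^a)|_{m+r}.
\]
The constant $C_m$ depends only on the fixed background and on finitely many derivatives of the given one, their number depending only on $m$.
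\end{proposition}

\begin{proof}
Let $\theta_0=1/\delta\geq2$, $\theta_{n+1}=\theta_n^{3/2}$ and $d_0=0$. Define
\[
x_n=x^a+d_n,\qquad h_n=\LL(x_n)^{-1}\F(x_n),\qquad d_{n+1}=d_n-S_{\theta_n}h_n .
\]
Assume that $|d_i|_{2r}\le\delta_0$ and $|\F(x_i)|_0\le\theta_i^{-1}$ for $i\le n$.

By Corollary~\ref{tame}, $|h_i|_m\le C_m(1+|d_i|_{m+2r})$. Hence, for $m\ge2r$,
\[
1+|d_{i+1}|_m\le C_m\theta_i^{2r}(1+|d_i|_m).
\]
We have $\prod_{i<n}\theta_i\le\theta_n^2$ and $C_m^n\le C_m'\theta_n$. Therefore, for every $m$,
\[
|d_n|_m+|h_n|_m+|\F(x_n)|_m\le C_m\theta_n^{4r+1}.
\]
The exponent does not depend on $m$. Interpolation with $|\F(x_n)|_0\le\theta_n^{-1}$ then gives $|\F(x_n)|_m\le C_m\theta_n^{-9/10}$ for every $m$. So $|h_n|_0\le C\theta_n^{-9/10}$, and a second interpolation gives $|h_n|_m\le C_m\theta_n^{-4/5}$. The same bounds hold for the earlier indices. In particular $|d_{n+1}|_m\le C_m\theta_0^{-4/5}$.

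Next, Taylor's formula gives
\[
\F(x_{n+1})=(\LL-\F')(x_n)h_n+\F'(x_n)(I-S_{\theta_n})h_n+O(|h_n|_r^2).
\]
The first term is $O(|\F(x_n)|_r|h_n|_r)$ by \eqref{dV} and \eqref{dB}. The second is $O(\theta_n^{-2}|h_n|_{r+2})$. Hence $|\F(x_{n+1})|_0\le C\theta_n^{-8/5}$.

The induction closes if $\theta_0$ is large in terms of finitely many $C_m$, and this fixes $m_0$ and $\delta$. The sequence $d_n$ converges in every norm to a solution $d$, with $|d|_m\le C_m\theta_0^{-4/5}$. The final estimate is \eqref{post} at $x=x^a+d$, with $d'=-d$.
\end{proof}

\begin{remark}\label{loc}
Compatible data for $(\mathrm P_0)$ satisfying \eqref{stab0} define a stable background with flat $\F(x^a)$. This residual is small on a short interval. So Proposition~\ref{nm} gives a stable local solution of $(\mathrm P_0)$.
\end{remark}

\subsection{Proof of Theorem \ref{t1}}

We avoid constructing compatible data by switching on the effect of $\ep$ at negative times. Write the given solution as $x^0=(\eta^0,w^0)$. Extend it smoothly to $[-t_0,T]$, keeping $w^0\times N=0$, with $t_0$ so small that it stays stable. Let $\Phi^0$ be the flow in $\mathcal O$ of an extension of the velocity of $\eta^0|_\Gamma$. Denote by $\F_\ep$ the operator without sources. For small $\ep$ we use the background $x^a=x^0+\ep(0,w^1)$, $\Phi^a=\Phi^0$.

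If $\Ec^0\not\equiv0$, take $w^1=0$. Then $\F_\ep(x^a)-\F_0(x^0)=O(\ep)$.

If $\Ec^0=0$, then $\eg_*=0$, and we keep $Qw^0=0$ in the extension. For $w^1$ in the range of $Q$, the state $x^a$ has the fields $\Hc^0$ and $\ep\Ec^1$, where
\[
\Ec^1=-(\nabla\Phi^0)^{-\top}(w_t^0+w^1)-\Phi_t^0\times\Hc^0 .
\]
Let $\eg^1$ correspond to $\Ec^1$. The equation $Q\eg^1=0$ is a coercive elliptic problem for $w^1$, and we choose $w^1$ to be its solution. All the remaining dependence of $\F_\ep(x^a)$ on $\ep$ is through $\ep^2$. Hence $\F_\ep(x^a)-\F_0(x^0)=O(\ep^2)$.

Let $\chi_0(t)$ be smooth, equal to $1$ near $-t_0$ and to $0$ for $t\ge0$. Put
\[
(F_1,F_2,F_3)=\chi_0\F_\ep(x^a)+(1-\chi_0)\F_0(x^0).
\]
This vanishes for $t\ge0$. Choose the sources as follows. Let $f^e=F_1$ and $g^e\circ\eta^0=F_3$. Let $\Ec^e,\Hc^e$ be the fields whose variables $(\eg,\Hs)$, computed with $\Phi^0$, equal $(-QF_2,\operatorname{curl}^{-1}PF_2)$. Extend $g^e,\Ec^e,\Hc^e$ to $\overline{\mathcal O}$ at each time by a fixed linear extension operator transported by $\Phi^0$.

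The sources are smooth in $\ep$ and vanish for $t\ge0$. The operator $\tilde\F_\ep$ with these sources satisfies
\[
\tilde\F_\ep(x^a)=(1-\chi_0)\big(\F_\ep(x^a)-\F_0(x^0)\big).
\]
This vanishes near $t=-t_0$. It is $O(\ep)$ in every norm, and $O(\ep^2)$ if $\Ec^0=0$. Apply Proposition~\ref{nm} with initial time $-t_0$. We get an exact solution $x^\ep=x^a+d^\ep$, with $d^\ep=O(\ep)$ or $O(\ep^2)$ respectively. On $[0,T]$ it solves $(\mathrm P_\ep)$.

It remains to expand $d^\ep$. The map $G(\ep,d)=\tilde\F_\ep(x^a+d)$ is smooth and $G(0,0)=0$. Its differential $\p_dG(0,0)=\LL(x^0)$ is bijective from $\mathcal X$ to $\mathcal Y$. So Taylor's formula determines, one after another, $d^{(1)},d^{(2)},\ldots\in\mathcal X$ such that
\[
G\Big(\ep,\sum_{j\le l}\ep^jd^{(j)}\Big)=O(\ep^{l+1}).
\]
Estimate \eqref{post} at $x^\ep$ gives $d^\ep-\sum_{j\le l}\ep^jd^{(j)}=O(\ep^{l+1})$ in every norm. Take $\Psi^\ep=\eta^\ep\circ(\eta^0)^{-1}$ in the plasma and $\Psi^\ep=\Phi^\ep\circ(\Phi^0)^{-1}$ in the vacuum. Since $\|\cdot\|_{C^m}\le C|\cdot|_{2m}$, the theorem follows.\qed

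\subsection{Proof of Theorem \ref{t2}}

Use the coordinates of the reference solution $x^0$, with $\eta(0)=\Psi_0$ in $\Omega^+$ and $\Phi(0)=\Psi_0$ in $\Omega^-$. The functions $\varrho,S,b,\hg_*,\eg_*$ built from the data are within $O(\Delta)$ of the reference ones. Below, estimates concern finitely many derivatives, whose number tends to infinity with $m$.

Consider the Taylor series at $t=0$ of the formal solution. Since $L_{vv}$ is invertible, the equation $\mathbb P=0$ expresses the coefficients of $\eta$ as smooth functions of $\ep_+$ and of the data and their derivatives. So they are within $O(\Delta)$ of those of $\eta^0$. By Borel's lemma there is $\eta^a$ with this full Taylor series and $\eta^a-\eta^0=O(\Delta)$; the tail of the Borel sum can be made as small as we like in any fixed norm. Put
\[
\Phi^a=\Phi^0+(\Psi_0-\mathrm{id})+\Ext\big((\eta^a-\eta^0-\Psi_0+\mathrm{id})|_\Gamma\big).
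\]

By \eqref{prep}, the Taylor coefficients of $\hg$ and $\Es$ are bounded. Define the formal series $w$ by $\Tc w=-\Es$ and $Pw(0)=0$. Compatibility gives $w\times N=0$. Moreover $\rot w=\hg-\hg_*$ and $Qw=-Q\Es$. So the coefficients of $w$ are bounded independently of $\ep$.

Consequently $w$ satisfies the elliptic equation obtained by putting $\ep=0$ in $\mathbb V=0$, up to an error $O(\ep)$ in each coefficient. The data of this equation are within $O(\Delta)$ of those for $w^0$. By induction on the order, the coefficients of $w-w^0$ are $O(\Delta)$. Borel's lemma gives $w^a$ with the full Taylor series of $w$, with $w^a\times N=0$ and $w^a-w^0=O(\Delta)$.

The resulting background is within $O(\Delta)$ of the reference one on $[0,T]$. Its residual is $O(\Delta)$, and it is flat by compatibility. For $m$ large in terms of $l$, Proposition~\ref{nm} gives the solution and the estimate. Lemma~\ref{uniq} gives uniqueness.\qed

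\section{Proof of Theorem \ref{t3}}\label{s7}

The data agree with \eqref{eq} near $\Gamma\cup\Sigma$, so they are compatible. Suppose that a smooth solution exists on $[0,C\ep/\delta]$.

\subsection{Reduction to one dimension}
As long as the solution is stable, Lemma~\ref{uniq} shows that it is independent of $x_2,x_3$. For such a solution $\p_b\eta=\mathbf e_2$. The tangential components of $L_v$ are conserved, so $v$ is parallel to $\mathbf e_1$. In the vacuum $\Hc_1=\Ec_1=0$. The pair $(\Hc_2,\Ec_3)$ solves a homogeneous linear problem with zero data, so it vanishes too.

On the interface we then have $\Ec+\ep v\times\Hc=0$ and $H=\mathbf e_2/J$. Also $\Hc=\Hc_3\mathbf e_3\ne0$, because $q>0$. Thus \eqref{stab} cannot fail, and the solution is planar throughout.

Let $\varphi(t)$ be the position of the left interface and let $v$ now denote the scalar velocity. The quantity $\mathsf a=\Hc_3+\Ec_2$ travels to the right with speed $1/\ep$. On the left interface $\Ec_2=\ep v\Hc_3$, and \eqref{bc} gives
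\begin{equation}\label{bd}
2q\,\frac{1+\ep v}{1-\ep v}=\mathsf a^2,\qquad\mathsf a=\sqrt3+2\delta\chi\big(\varphi(t)-t/\ep\big),
\end{equation}
as long as $\varphi(t)-t/\ep\ge-1$.

In the plasma, with $y=y_1$,
\[
J_t=v_y,\qquad\p_tL_v+\p_yq=0 .
\]
For $\ep_+=0$ this is the $p$-system with $q=J^{-a}+\frac12J^{-2}$, which satisfies $q'<0<q''$. So for small $\ep$ there is a fixed neighborhood $\mathcal N$ of $(v,J)=(0,1)$ in which the system has speeds $\lambda_-<0<\lambda_+$, bounded by some $\lambda_*$. There it has Riemann invariants $r_\pm$, constant along the corresponding characteristics and vanishing at $(0,1)$. On the curve $r_-=0$, the quantities $v,q,\lambda_+$ are functions of $r_+$ whose derivatives are positive, uniformly in $\ep$.

\subsection{Crossing of characteristics}
We use Lax's argument \cite{Lax}. Choose $x_0\in(-1,0)$ with $\chi'(x_0)<0$. Let $t_1$ be the first time at which $\varphi(t)-t/\ep=x_0$. Consider the region $D$ of points with $y\geq0$ and $y+\lambda_*t\le1$ that lie, for $t\ge t_1$, on or to the right of the $\lambda_+$ characteristic issuing from $(t_1,0)$.

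As long as the solution stays in $\mathcal N$ on $D$, the backward $\lambda_-$ characteristics reach $t=0$. So $r_-=0$ in $D$. The backward $\lambda_+$ characteristics reach either $t=0$, or $y=0$ at a time $t\le t_1$. At such a boundary point the left side of \eqref{bd} is a function of $r_+$ with positive derivative, and hence $r_+=O(\delta)$. By continuity, for small $\delta$ the solution stays in $\mathcal N$ on all of $D$. In particular $t_1\le2\ep$.

Put $r(s)=r_+(s,0)$. Differentiating \eqref{bd} gives $r'(t_1)\ge c\,\delta/\ep$ with $c>0$. For $s\le t_1$, the $\lambda_+$ characteristic from $(s,0)$ is the line
\[
y=\mathsf y(t,s)=\lambda_+(r(s))\,(t-s),
\]
and $r_+=r(s)$ along it. The derivative
\[
\p_s\mathsf y=\lambda_+'\,r'(s)(t-s)-\lambda_+
\]
vanishes at $s=t_1$ for some $t\le C_1\ep/\delta$, with $C_1$ independent of $\ep$ and $\delta$. If $C\geq C_1$ is large enough, the hypothesis $C\ep\le\delta$ places this point in $D$. But $\p_yr_+\cdot\p_s\mathsf y=r'(t_1)\ne0$ there. This is impossible for a $C^1$ solution.\qed

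\appendix

\section{Two computations}\label{app}

\subsection{The Hessian of the Lagrangian}
From \eqref{lag},
\[
L_{vv}=\varrho\gamma\big\{\mathfrak i\,I+\ep_+^2\gamma^2(\mathfrak i-\ep_+^2p_\rho)\,v\otimes v\big\}+\ep_+^2J^{-1}\big(|\beta|^2I-\beta\otimes\beta\big).
\]
This is positive definite by \eqref{hyp}. The Hessian of $-L$ in $(J,\beta)$, evaluated on $(J',\beta')$, is
\[
J\big\{\rho p_\rho(J'/J)^2+|h|^2-\ep_+^2|v\times h|^2\big\},\qquad h=J^{-1}(\beta'-J'H).
\]
This is positive definite as well. Take $J'=\dv u$ and $\beta'=M\p_bu$. In the physical variables $J'/J=\dv\xi$ and $h=\rot(\xi\times H)+O(|u|)$. Therefore
\begin{equation}\label{hess}
\int_{\Omega^+}\ba\D u\cdot\D u\ge\int_{\Omega^+(t)}\rho p_\rho(\dv\xi)^2+(1-\nu)\big|\rot(\xi\times H)+O(|u|)\big|^2 .
\end{equation}

\subsection{Proof of Lemma \ref{smooth}}
Let $\mathsf k$ be a Schwartz function supported in $[0,\infty)$, with integral one and all higher moments zero. One may average the function of \cite[Ch.~VI, \S3]{St} over dilations. By a partition of unity it suffices to treat a boundary chart of $\Omega^+$; the other cases are simpler. In such a chart $|f|_m$ is equivalent to
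\[
\sum_{|\alpha|+i+2l\le m}\sup\big|y_1^i\p_1^{i+l}\p_{t,y'}^\alpha f\big| .
\]
Set
\[
S_\theta f=\int_{\R_+^5}f\Big(t-\frac{s_0}\theta,\ \Big(1+\frac{s_1}\theta\Big)y_1+\frac{s_4}{\theta^2},\ y'+\frac{(s_2,s_3)}\theta\Big)\prod_i\mathsf k(s_i)\,ds .
\]
This uses only past values of $f$ and preserves flatness. It is a product of five averages, each bounded in every norm $|\cdot|_m$. Indeed, translations of $y_1$ to the right do not increase the norm, and a dilation by $\lambda\geq1$ costs a power of $\lambda$.

Acting on the integrand, $\p_1$ equals $(1+s_1/\theta)\theta^2\p_{s_4}$ and $y_1\p_1$ equals $(\theta+s_1)\p_{s_1}$. Each tangential derivative equals $\pm\theta\p_{s_i}$. Since $j$ is even, a derivative of weight between $j$ and $m$ contains a factor of weight exactly $j$. Leave that factor on $f$ and move the rest to the kernel. This proves the first inequality. The second follows from Taylor's formula in each of the five parameters, to order $(m-j)/2$ in $s_4$ and to order $m-j$ in the others.

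In $\Omega^-$ and on $\Gamma$ use ordinary one-sided averages at scale $1/\theta$. To preserve $\omega\times N=0$, subtract from the result the extension along normals of its tangential trace, with a cutoff. This projection is bounded in each $C^m$. The interpolation inequalities follow by optimizing over $\theta$.\qed

\end{document}
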